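\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,upgreek,mathrsfs}
\usepackage[margin=.75in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\providecommand{\abs}[1]{\left\vert#1\right\vert}
\providecommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\m}{\mathrm}
\def\pint{\m{P}_{\m{int}}}
\def\pfint{\mathfrak{P}_{\m{int}}}
\def\hint{\upeta_{\m{int}}}
\def\pext{\m{P}_{\m{ext}}}
\def\rext{\rho_{\m{ext}}}
\def\R{\mathbb{R}}
\def\D{\mathcal{D}}
\def\Rf{\mathcal{R}}
\def\p{\partial}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{dfn}[lem]{Definition}

\title[An elementary construction of hydrostatic bubbles]{An elementary construction of hydrostatic bubbles of compressible fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jang and Tice proved that a nearly spherical bubble of barotropic fluid can rest inside an incompressible fluid in a weak, constant gravitational field. Their proof is a bifurcation argument in a scale of weighted Sobolev spaces. We give a short proof of their full theorem that needs only calculus and one application of the implicit function theorem in $C^0([-1,1])$, to a map whose derivative is the identity. The same computation yields both the bubbles and their asymptotic expansions.
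\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

This paper concerns the following free boundary problem, studied by Jang and Tice \cite{JT}. An open set $\Omega_{\m{tot}} \subseteq \R^3$ containing the origin holds two fluids at rest in the gravitational field $-ge_3$, where $g \in \R$. A compressible fluid fills an unknown bounded domain $\Omega_{\m{int}}$ with smooth boundary $\Sigma$ and closure in $\Omega_{\m{tot}}$. An incompressible fluid of density $\rext > 0$ fills $\Omega_{\m{ext}} = \Omega_{\m{tot}} \setminus \overline{\Omega_{\m{int}}}$. The conditions for equilibrium are
\begin{equation}\label{hydro}
\begin{cases}
\nabla \pext = - \rext g e_3 &\text{in } \Omega_{\m{ext}} \\
\nabla [\pint \circ \rho_{\m{int}}] = - \rho_{\m{int}} g e_3 &\text{in } \Omega_{\m{int}} \\
\sigma \mathscr{K}_{\Sigma} = \pint\circ \rho_{\m{int}} - \pext &\text{on } \Sigma.
\end{cases}
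\end{equation}
Here $\pext$ is the exterior pressure, $\rho_{\m{int}}$ is the interior density, $\sigma>0$ is the surface tension, and $\mathscr{K}_\Sigma$ is the sum of the principal curvatures, equal to $2$ on the boundary $\mathbb{S}^2$ of the open unit ball $\mathbb{B}^3$. The pressure law $\pint$ is a smooth map of $\R_+ = (0,\infty)$ into itself with $\pint'>0$ and $\pint(0^+)=0$. We let $R^{\m{max}} \in (0,\infty]$ be the supremum of those $s>0$ for which $s\mathbb{B}^3 \subset \Omega_{\m{tot}}$.

As in \cite{JT}, the first two equations are integrated by means of the increasing functions
\begin{equation}
\hint(z) = \int_{\rext}^z \frac{\pint'(t)}{t}\,dt \quad\text{and}\quad \pfint = \pint \circ \hint^{-1}.
\end{equation}
The second is defined on the interval $\hint(\R_+) = (\hint^{\m{min}},\hint^{\m{max}})$, which contains $0$. The chain rule gives $\pfint' = \hint^{-1}$, so
\begin{equation}\label{P_at_0}
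\pfint(0) = \pint(\rext), \quad \pfint'(0) = \rext, \quad \pfint''(0) = \rext/\pint'(\rext) > 0.
\end{equation}
Fix a reference pressure $\pext^\ast>0$. If $\alpha \in \R$ and $r>0$ satisfy
\begin{equation}\label{compat}
\alpha - g[-r,r] \subseteq \hint(\R_+),
\end{equation}
then the functions
\begin{equation}\label{profiles}
\pext(x) = \pext^\ast - g\rext x_3 \quad\text{and}\quad \rho_{\m{int}}(x) = \hint^{-1}(\alpha - g x_3)
\end{equation}
are smooth for $\abs{x_3} \le r$. They solve the first two equations of \eqref{hydro} there, because $\pint\circ\rho_{\m{int}}(x) = \pfint(\alpha - gx_3)$ and $\pfint' = \hint^{-1}$. What remains is to find $\alpha$ and $\Sigma$ for which the third equation holds.

\subsection{Spherical bubbles}

For $g=0$ both pressures are constant, and the third equation holds on the sphere of radius
\begin{equation}\label{Ralpha}
R_\alpha = \frac{2\sigma}{\pfint(\alpha) - \pext^\ast}
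\end{equation}
whenever the denominator is positive. We will perturb the sphere with $\alpha=0$, for which the two fluids have equal densities. The hypothesis
\begin{equation}\label{hyp}
\frac{2\sigma}{R^{\m{max}}} + \pext^\ast < \pint(\rext)
\end{equation}
says exactly that $0<R_0<R^{\m{max}}$.

\subsection{Main result}

Write $C^m = C^m([-1,1])$, with its usual norm when $m$ is finite. We will prove the following result, which is Theorem 1.1 of \cite{JT}.

\begin{thm}[Jang and Tice]\label{main_thm}
Under the hypothesis \eqref{hyp} there are an open interval $G$ centered at $0$ and maps $A : G \to \R$ and $\varphi : G \to C^\infty$ with these properties.
\begin{enumerate}
\item The function $A$ is smooth and even, vanishes at $0$, and takes values in $(\pfint^{-1}(2\sigma/R^{\m{max}} + \pext^\ast), \hint^{\m{max}})$. As $g \to 0$,
\begin{equation}\label{A_exp}
A(g) = -g^2 \frac{\pfint'''(0)R_0^2}{10\pfint''(0)} + O(g^4).
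\end{equation}

\item For every $m \ge 0$ the map $\varphi : G \to C^m$ is smooth. It satisfies $\varphi(0)=0$ and $\varphi(-g)(\zeta) = \varphi(g)(-\zeta)$, and as $g \to 0$ we have, in every $C^m$,
\begin{equation}\label{phi_exp}
\varphi(g)(\zeta) = g^2 \frac{\pfint''(0)R_0^4}{8\sigma}(\zeta^2-1) - g^3 \frac{\pfint'''(0)R_0^5}{300\sigma}(5\zeta^3-3\zeta) + O(g^4).
\end{equation}

\item For $g \in G$ the formula $\Lambda_g(x) = (R_{A(g)} + \varphi(g)(x_3))x$ defines a smooth diffeomorphism of $\overline{\mathbb{B}^3}$ onto its image. The closure of $\Omega_{\m{int},g} = \Lambda_g(\mathbb{B}^3)$ lies in $\Omega_{\m{tot}}$ and is a smooth manifold with boundary $\Sigma_g = \Lambda_g(\mathbb{S}^2)$. Both this closure and $\Sigma_g$ are compact and simply connected. At $g=0$ we have $\Omega_{\m{int},0} = R_0\mathbb{B}^3$ and $\Sigma_0 = R_0\mathbb{S}^2$, where $R_0 = 2\sigma/(\pint(\rext)-\pext^\ast)$.

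\item There is $r \in (R_0,R^{\m{max}})$ such that, for all $g \in G$, the set $\overline{\Omega_{\m{int},g}}$ lies in $\R^2 \times [-r,r]$ and \eqref{compat} holds with $\alpha = A(g)$. Thus $\rho_{\m{int},g}(x) = \hint^{-1}(A(g)-gx_3)$ is a smooth, positive function on $\overline{\Omega_{\m{int},g}}$.

\item For $g \in G$ the functions $\pext$ and $\rho_{\m{int},g}$ solve \eqref{hydro} on the sets $\Omega_{\m{ext},g} = \Omega_{\m{tot}} \setminus \overline{\Omega_{\m{int},g}}$, $\Omega_{\m{int},g}$, and $\Sigma_g$.
\end{enumerate}
\end{thm}

The only earlier proof of which we are aware is the one in \cite{JT}. The linearized problem involves the Legendre operator $Lu = -((1-\zeta^2)u')'$, which degenerates at $\zeta = \pm 1$. Jang and Tice therefore work in weighted Sobolev spaces. Starting from Hardy inequalities and the spectral theory of $L$, they prove embedding, product, and composition theorems for these spaces. They then apply the theorem of Crandall and Rabinowitz \cite{CR}, and afterward compute the expansions. They also point out that one could work in Sobolev spaces on $\mathbb{S}^2$, as Meyer, Niebel, and Seis \cite{MNS} do for traveling bubbles. For non-spherical bubbles in a rotating liquid we refer to Lai and Weinstein \cite{LW}.

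Two observations let us dispense with Sobolev spaces, spectral and elliptic theory, and bifurcation theorems. The first is that the linearized equation can be solved by an explicit formula, in which division by $1-\zeta^2$ amounts to taking a difference of two averages. Averaging is bounded on every $C^m$, so the degeneracy costs nothing. The second is that after a suitable substitution, with unknown $f \in C^0$, the whole equation reads $g^3 f + O(g^4) = 0$. We divide by $g^3$ and apply the implicit function theorem, and the expansions can then be read off from the substitution. The same tools give local uniqueness, which is not part of Theorem \ref{main_thm} but is proved in Theorem 3.9 of \cite{JT}; see Section \ref{sec:unique}.

No result of \cite{JT} is used below, but several ideas come from that paper: the radial parameterization, the form \eqref{F_def} of the equation, the normalization that removes vertical translations, the reflection argument, and the observation that the nonlinear terms gain a derivative (their Lemma 3.3). The coefficients in our substitution are the ones computed there. Dividing by the small parameter before invoking the implicit function theorem is the device behind the proof in \cite{CR}. Lemma \ref{lem:T} is a form of Hadamard's lemma, and Lemma \ref{lem:S} is reduction of order. Integrating away the singularity on the axis is also a familiar technique for rotational surfaces of prescribed mean curvature; see, for instance, Kenmotsu and Nagasawa \cite{KN}.

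\section{The Legendre operator on continuous functions}

This section contains all of the linear analysis. Throughout, $w = 1-\zeta^2$, and a prime on a function of $\zeta$ denotes $d/d\zeta$.

\subsection{An explicit inverse}

We first fix notation.

\begin{dfn}
Let $\D = \{u \in C^1 \mid wu' \in C^1\}$. For $u \in \D$ and $j \in \{2,3\}$ set $Lu = -(wu')'$ and $E_j(u) = w(u')^j$. For $f \in C^0$ set
\begin{equation}
\beta(f) = \frac32 \int_{-1}^1 \zeta f(\zeta)\,d\zeta \quad\text{and}\quad Tf(\zeta) = \frac12 \int_0^1 \big[ f(t\zeta + t - 1) - f(t\zeta + 1 - t) \big]\,dt.
\end{equation}
\end{dfn}

Note that $\beta(\zeta)=1$ and $(L-2)\zeta=0$. On $(-1,1)$ any $u \in \D$ is twice differentiable with $wu'' = 2\zeta u' - Lu$, and consequently
\begin{align}
(w(u-\zeta u'))' &= \zeta (L-2)u, \label{wronskian}\\
E_j(u)' &= 2(j-1)\zeta (u')^j - j (u')^{j-1} Lu. \label{E_prime}
\end{align}

The operator $T$ carries out division by $w$.

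\begin{lem}\label{lem:T}
The map $T : C^m \to C^m$ is bounded for every $m \ge 0$. If $f \in C^0$ and $\int_{-1}^1 f = 0$, then $wTf = \int_{-1}^\zeta f$. In particular, $u' = -TLu$ for all $u \in \D$.
\end{lem}
\begin{proof}
Boundedness follows by differentiating under the integral. If $I = \int_{-1}^\zeta f = -\int_\zeta^1 f$ and $\abs{\zeta}<1$, then a change of variables gives $2Tf = I/(1+\zeta) + I/(1-\zeta) = 2I/w$. For the last claim take $f = (wu')'$.
\end{proof}

With this we can solve the linearized equation.

\begin{lem}\label{lem:S}
For each $f \in C^0$ there is exactly one pair $(u,b) \in \D \times \R$ such that
\begin{equation}\label{linear}
(L-2)u + b\zeta = f \quad\text{and}\quad \beta(u)=0.
\end{equation}
It is given by $b = \beta(f)$ and $u = Sf$, where $S : C^0 \to C^1$ is bounded and linear.
\end{lem}
\begin{proof}
Integrating \eqref{wronskian} gives $\beta((L-2)u)=0$, which forces $b = \beta(f)$. If $f=0$, then \eqref{wronskian} also gives $u = \zeta u'$. Hence $u/\zeta$ is constant on each side of $0$, both constants equal $u'(0)$, and $\beta(u)=0$ implies $u=0$. This proves uniqueness.

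For existence, set
\begin{equation}
k = f - \beta(f)\zeta, \quad p = T(\zeta k), \quad q = -\int_0^\zeta (k+p), \quad v = wp + \zeta q.
\end{equation}
Since $\beta(k)=0$, Lemma \ref{lem:T} shows that $wp \in C^1$ and $(wp)' = \zeta k$. Therefore $v' = q - \zeta p$, so $f \mapsto v$ is bounded from $C^0$ to $C^1$. Moreover, $wv' = wq - \zeta (wp)$ belongs to $C^1$, and
\begin{equation}
Lv = 2\zeta q + w(k+p) + wp + \zeta^2 k = 2v + k.
\end{equation}
We may thus take $Sf = v - \beta(v)\zeta$.
\end{proof}

\subsection{Smooth families}

We say that a family of functions $u_g$, indexed by $g$ in an open interval, is \emph{smooth in $C^m$} if $g \mapsto u_g$ is a smooth map into $C^m$. The next lemma is the source of all higher regularity.

\begin{lem}\label{lem:gain}
Let $u_g \in \D$ be smooth in $C^0$, and suppose that $Lu_g$ is smooth in $C^m$. Then $u_g$, $E_2(u_g)$, and $E_3(u_g)$ are smooth in $C^{m+1}$.
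\end{lem}
\begin{proof}
By Lemma \ref{lem:T}, $u_g' = -TLu_g$ is smooth in $C^m$. As $C^m$ is an algebra, so is the right side of \eqref{E_prime}. Now write $u_g = u_g(-1) + \int_{-1}^\zeta u_g'$ and $E_j(u_g) = \int_{-1}^\zeta E_j(u_g)'$.
\end{proof}

We also recall two textbook facts; see, for instance, Chapter 2 of \cite{AMR}.

\emph{Composition.} If $\Theta$ is a smooth function on an open set $U \subseteq \R^n$, then $v \mapsto \Theta \circ v$ is a smooth map from the open set of $U$-valued elements of $(C^m)^n$ into $C^m$. Indeed, by the chain and product rules the Taylor remainder $\int_0^1 (1-t) D^2\Theta(v+tk)[k,k]\,dt$ is $O(\norm{k}_{C^m}^2)$ in $C^m$. The derivative is therefore multiplication by $\nabla\Theta \circ v$, and the argument can be repeated.

\emph{Implicit function theorem.} Let $X$ be a Banach space, and let $\Xi$ be a smooth $X$-valued map defined near the origin of $\R \times X$, with $\Xi(0,0)=0$ and $D_2\Xi(0,0)$ invertible. Then there are an open interval $G$ and an open ball $B \subset X$, both centered at $0$, such that $\Xi(g,\cdot)$ has exactly one zero $f_g \in B$ for each $g \in G$, and $g \mapsto f_g$ is smooth.

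\section{Bubble construction}

We now write the third equation of \eqref{hydro} as an ordinary differential equation and solve it. The hypothesis \eqref{hyp} is assumed from here on.

\subsection{Reformulation}

Let $\lambda \in C^\infty$ be positive and consider the surface $\Sigma = \{\lambda(x_3)x \mid x \in \mathbb{S}^2\}$. Write $E_j = E_j(\lambda)$ and $N = (\lambda^2+E_2)^{1/2}$. On $\mathbb{S}^2$ the function $\zeta = x_3$ has gradient $\tau = e_3 - \zeta x$, which satisfies $\abs{\tau}^2 = w$ and $\operatorname{div}_{\mathbb{S}^2}\tau = -2\zeta$. The outer unit normal of $\Sigma$ at $\lambda(x_3)x$ is $(\lambda x - \lambda'\tau)/N$. We extend it to be constant along rays and take the divergence to get
\begin{equation}\label{curvature}
\lambda \mathscr{K}_\Sigma = \frac{2\lambda}{N} - \Big(\frac{w\lambda'}{N}\Big)' = \frac{\lambda^2(L\lambda + 2\lambda) + 3\lambda E_2 + \zeta E_3}{N^3}.
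\end{equation}
The second equality uses $NN' = \lambda'(\lambda - L\lambda + \zeta\lambda')$, which follows from \eqref{E_prime}.

The point $\lambda(x_3)x$ has height $\zeta\lambda$. By \eqref{profiles} and \eqref{Ralpha}, the third equation of \eqref{hydro} is therefore
\begin{equation}\label{h_def}
\mathscr{K}_\Sigma = \frac{2}{R_\alpha} + h, \quad\text{where}\quad \sigma h = \pfint(\alpha - g\zeta\lambda) - \pfint(\alpha) + \rext\, g\zeta\lambda.
\end{equation}
Put $\lambda = R_\alpha + u$, so that $L\lambda = Lu$ and $E_j = E_j(u)$. By \eqref{curvature}, equation \eqref{h_def} is equivalent to the vanishing of
\begin{equation}\label{F_def}
F(\alpha,g,u) = Lu + 2\lambda + \frac{3\lambda E_2 + \zeta E_3}{\lambda^2} - \frac{(\lambda^2+E_2)^{3/2}}{\lambda}\Big(\frac{2}{R_\alpha} + h\Big).
\end{equation}
This expression makes sense for $u \in \D$ whenever $\alpha$, $g$, and $\norm{u}_{C^1}$ are small. It has the form
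\begin{equation}\label{structure}
F(\alpha,g,u) = Lu + \Theta(\zeta,\alpha,g,u,E_2(u),E_3(u)),
\end{equation}
where $\Theta$ is a smooth function on a neighborhood of $[-1,1] \times \{0\}$ in $\R \times \R^5$.

\subsection{Proof of main result}

The analytic content of Theorem \ref{main_thm} is the following.

\begin{thm}\label{ode_thm}
There are an open interval $G$ centered at $0$, a smooth even function $A : G \to \R$, and a family $\varphi(g)$, $g \in G$, smooth in every $C^m$, such that
\begin{equation}
F(A(g),g,\varphi(g)) = 0, \quad \beta(\varphi(g)) = 0, \quad\text{and}\quad \varphi(-g)(\zeta) = \varphi(g)(-\zeta).
\end{equation}
Moreover, $A(0)=0$, $\varphi(0)=0$, and the expansions \eqref{A_exp} and \eqref{phi_exp} hold.
\end{thm}
\begin{proof}
\emph{Step 1 -- The substitution:} Let $\kappa_j = \pfint^{(j)}(0)R_0^{j+2}/\sigma$ for $j \in \{2,3\}$. By \eqref{P_at_0} we have $\kappa_2>0$. For $f \in C^0$ define
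\begin{equation}\label{ansatz}
\alpha = g^2 \frac{R_0}{\kappa_2}\Big(\beta(f) - \frac{\kappa_3}{10}\Big), \qquad u = g^2\frac{\kappa_2}{8}(\zeta^2-1) - g^3\frac{\kappa_3}{300}(5\zeta^3-3\zeta) + g^3 Sf,
\end{equation}
and set $\Psi(g,f) = F(\alpha,g,u)$. The functions $Sf$, $(Sf)'$, and $LSf = 2Sf + f - \beta(f)\zeta$ depend boundedly and linearly on $f$ as elements of $C^0$. By \eqref{structure} and the smoothness of composition, $\Psi$ is thus a smooth $C^0$-valued map on $\{\abs{g}<\varepsilon,\ \norm{f}_{C^0}<1\}$ for some $\varepsilon>0$. We claim that for each fixed $f$,
\begin{equation}\label{key}
\Psi(g,f) = g^3 f + O(g^4) \quad\text{in } C^0 \text{ as } g \to 0.
\end{equation}

To see this, note that $\alpha$, $u$, $u'$, and $\lambda - R_0$ are $O(g^2)$, so $E_2$ and $E_3$ are $O(g^4)$. In \eqref{h_def} we expand $\pfint$ about $\alpha$ and use $\pfint'(\alpha) - \rext = \pfint''(0)\alpha + O(g^4)$ to find
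\begin{equation}\label{h_exp}
R_0^2 h = \frac{\kappa_2}{2}g^2\zeta^2 - \frac{\kappa_3}{6}g^3\zeta^3 - \frac{\kappa_2}{R_0}g\alpha\zeta + O(g^4).
\end{equation}
In particular $h = O(g^2)$. Since $2\lambda - 2\lambda^2/R_\alpha = -2u - 2u^2/R_\alpha$, formula \eqref{F_def} reduces to
\begin{equation}\label{F_exp}
\Psi(g,f) = (L-2)u - R_0^2 h + O(g^4).
\end{equation}
Finally, $(L-2)(\zeta^2-1) = 4\zeta^2$ and $(L-2)(5\zeta^3-3\zeta) = 50\zeta^3 - 30\zeta$, so
\begin{equation}\label{L_exp}
(L-2)u = \frac{\kappa_2}{2}g^2\zeta^2 - \frac{\kappa_3}{6}g^3\zeta^3 - g^3\Big(\beta(f) - \frac{\kappa_3}{10}\Big)\zeta + g^3 f.
\end{equation}
By the choice of $\alpha$, the first three terms on the right of \eqref{h_exp} and \eqref{L_exp} agree. Hence \eqref{F_exp} gives \eqref{key}.

\emph{Step 2 -- Existence:} By \eqref{key} and Taylor's formula, $\Psi = g^3\Xi$, where
\begin{equation}
\Xi(g,f) = \frac12\int_0^1 (1-t)^2 (\p_g^3\Psi)(tg,f)\,dt
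\end{equation}
is smooth and $\Xi(0,f) = f$. The implicit function theorem provides $G$, a ball $B \subset C^0$, and a family $f_g \in B$, smooth in $C^0$, with $f_0=0$ and $\Xi(g,f_g)=0$. Let $A(g)$ and $\varphi(g)$ be the values of $\alpha$ and $u$ in \eqref{ansatz} when $f = f_g$. Then $A$ is smooth, $A(0)=0$, $\varphi(0)=0$, $\beta(\varphi(g))=0$, and $F(A(g),g,\varphi(g))=0$.

\emph{Step 3 -- Regularity:} By construction, $\varphi(g)$ and $L\varphi(g)$ are smooth in $C^0$. Suppose that $L\varphi(g)$ is smooth in $C^m$. By Lemma \ref{lem:gain}, every argument of $\Theta$ in the equation
\begin{equation}
L\varphi(g) = -\Theta\big(\zeta,A(g),g,\varphi(g),E_2(\varphi(g)),E_3(\varphi(g))\big)
\end{equation}
is smooth in $C^{m+1}$, and hence so is $L\varphi(g)$. By induction, $\varphi(g)$ is smooth in every $C^m$ on the whole interval $G$.

\emph{Step 4 -- Symmetry and expansions:} Let $\Rf f(\zeta) = f(-\zeta)$. This reflection commutes with $L$ and reverses the sign of $\beta$, so $S\Rf = \Rf S$ by the uniqueness in Lemma \ref{lem:S}. Replacing $(g,f)$ by $(-g,-\Rf f)$ in \eqref{ansatz} therefore replaces $(\alpha,u)$ by $(\alpha,\Rf u)$. This reflects each of $Lu$, $\lambda$, $E_2$, $\zeta E_3$, and $g\zeta\lambda$, so $\Psi(-g,-\Rf f) = \Rf\Psi(g,f)$. For $g \ne 0$ the only zero of $\Psi(-g,\cdot)$ in $B$ is $f_{-g}$, and so $f_{-g} = -\Rf f_g$. It follows that $A$ is even and that $\varphi(-g) = \Rf\varphi(g)$.

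The smooth function $\beta(f_g)$ is even and vanishes at $0$, so it is $O(g^2)$. Also $Sf_g = O(g)$ in $C^1$. Inserting these bounds in \eqref{ansatz} gives \eqref{A_exp}, and it gives \eqref{phi_exp} in $C^1$. This identifies the cubic Taylor polynomial of $\varphi$ at $g=0$, so by Step 3 the expansion \eqref{phi_exp} holds in every $C^m$.
\end{proof}

It remains to check the geometric assertions.

\begin{proof}[Proof of Theorem \ref{main_thm}]
Take $G$, $A$, and $\varphi$ from Theorem \ref{ode_thm}, put $\lambda_g = R_{A(g)} + \varphi(g)$, and fix $r \in (R_0,R^{\m{max}})$. As $g \to 0$ we have $A(g) \to 0$ and $\lambda_g \to R_0$ in $C^1$. The open interval in the first item contains $0$ by \eqref{hyp}. We may therefore shrink $G$ so that, for all $g \in G$, the number $A(g)$ lies in that interval, \eqref{compat} holds with $\alpha = A(g)$, and
\begin{equation}
0 < \lambda_g < r \quad\text{and}\quad (\zeta\lambda_g)' > 0 \quad\text{on } [-1,1].
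\end{equation}
The first two items now hold. The third component of $\Lambda_g(x)$ is the strictly increasing function $x_3\lambda_g(x_3)$, so $\Lambda_g(x)$ determines $x_3$ and then $x$. In addition, $\det D\Lambda_g = \lambda_g^2(\zeta\lambda_g)' > 0$. Thus $\Lambda_g$ is an injective immersion of the compact ball $\overline{\mathbb{B}^3}$, and hence a diffeomorphism onto its image. That image lies in $r\mathbb{B}^3 \subset \Omega_{\m{tot}}$, and the third and fourth items follow. For the fifth, the first two equations of \eqref{hydro} hold by \eqref{profiles}, and the last is equivalent to $F(A(g),g,\varphi(g))=0$.
\end{proof}

\subsection{Local uniqueness}\label{sec:unique}

The following supplement is not needed for Theorem \ref{main_thm}. It shows in particular that, for small $g$, our bubbles are the same as those of \cite{JT}, which are also normalized by $\beta(\varphi(g))=0$.

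\begin{prop}
There is $\delta>0$ with the following property. If $\psi \in \D$, $\beta(\psi)=0$, and $F(\alpha,g,\psi)=0$, with $\abs{\alpha}$, $\abs{g}$, and $\norm{\psi}_{C^1}$ all less than $\delta$, then $\psi = \varphi(g)$, and either $g=0$ or $\alpha = A(g)$.
\end{prop}
\begin{proof}
Let $M(\alpha,g,\psi) = F(\alpha,g,\psi) - (L-2)\psi - \kappa_2R_0^{-1}g\alpha\zeta$. The term $L\psi$ cancels, so $M$ extends to a smooth map from a neighborhood of $0$ in $\R^2 \times C^1$ to $C^0$. From \eqref{F_def} we read off
\begin{equation}
M(\alpha,0,\psi) = O(\norm{\psi}_{C^1}^2), \qquad \p_g M(\alpha,0,0) = \Big[\frac{R_\alpha^3}{\sigma}(\pfint'(\alpha)-\rext) - \frac{\kappa_2}{R_0}\alpha\Big]\zeta = O(\alpha^2).
\end{equation}
Hence $D_\psi M(0)=0$, $\p_\alpha M(\alpha,0,0)=0$, and $\p_g\p_\alpha M(0)=0$. Since $\varphi(g) = O(g^2)$, there is a constant $C$ such that for all small $\delta$, and all $\alpha$, $g$, $\psi$ of size less than $\delta$,
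\begin{equation}\label{M_bounds}
\norm{D_\psi M(\alpha,g,\psi)} \le C\delta \quad\text{and}\quad \norm{\p_\alpha M(\alpha,g,\varphi(g))}_{C^0} \le C\delta\abs{g}.
\end{equation}
For small $\delta$ we also have $\abs{A(g)} < \delta$ and $\norm{\varphi(g)}_{C^1} < \delta$. Given a solution as in the statement, the pair $u = \psi - \varphi(g)$, $b = \kappa_2R_0^{-1}g(\alpha - A(g))$ solves \eqref{linear} with $f = M(A(g),g,\varphi(g)) - M(\alpha,g,\psi)$. Lemma \ref{lem:S}, the mean value inequality, and \eqref{M_bounds} then give $\norm{u}_{C^1} + \abs{b} \le C'\delta(\norm{u}_{C^1} + \abs{b})$, with $C'$ independent of $\delta$. Once $C'\delta<1$, this forces $u=0$ and $b=0$.
\end{proof}

\end{document}
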